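\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}

\title[Wild factors]{Wild factors without anti-automorphisms or Cartan subalgebras}
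\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A wild factor is a monotone complete C*-algebra with trivial centre that is not a von Neumann algebra. Convolution over the tail equivalence groupoid, with coefficients in a von Neumann factor $N$ and modulo meagre sets, gives a small wild factor $M_N$. For semifinite factors with separable preduals, we prove that $M_N \cong M_{N'}$ if and only if $N$ and $N'$ are stably isomorphic. We deduce that there is a small wild factor that is not isomorphic to its opposite. It is a cross product twisted by a $2$-cocycle, and it is not isomorphic to any untwisted monotone cross product of a commutative algebra. We also show that $M_{L(\F_2)}$ has no Cartan subalgebra, although it has a faithful normal conditional expectation onto a masa. The proofs rest on an automatic absolute continuity theorem for normal maps into the Dixmier algebra.
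\end{abstract}

\maketitle

\section{Introduction}

A von Neumann algebra is a monotone complete C*-algebra with a separating family of normal states. Dixmier \cite{Dixmier} showed that the second condition does not follow from the first, and Dyer \cite{Dyer} and Takenouchi \cite{Takenouchi} found monotone complete factors with no normal states at all. Such factors are called \emph{wild}. The first examples came from a version of the group measure space construction in which meagre sets take the place of null sets.

It has proved difficult to tell wild factors apart, even among the \emph{small} ones, which correspond to von Neumann algebras with separable predual. Sullivan, Weiss, and Wright \cite{SWW} showed that all free, generically ergodic actions of countable groups on perfect Polish spaces give the same factor, now called the generic dynamics factor. Large families of nonisomorphic wild factors were found much later by Hamana \cite{Hamana2001}. Sait\^o and Wright \cite{SW2007, SW} distinguish such families by the weight and the spectroid. These invariants depend only on the ordered vector space underlying an algebra.

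This leaves two basic questions. Is every small wild factor isomorphic to its opposite? Does every small wild factor have a Cartan subalgebra, at least if it admits a faithful normal conditional expectation onto a masa? For von Neumann factors, the answers are negative, by celebrated theorems of Connes \cite{Connes1975a, Connes1975b} and Voiculescu \cite{Voiculescu}. We know of no earlier answer in the wild case. The methods of Connes and Voiculescu need normal states, and no invariant of ordered vector spaces can distinguish an algebra from its opposite. Both questions concern the reach of groupoid constructions: untwisted convolution algebras are isomorphic to their opposites, while twisted convolution algebras of principal groupoids have Cartan subalgebras. For the corresponding questions about groupoid C*-algebras, see \cite{BS, BGP}.

In this article we answer both questions negatively. Our examples are the monotone complete tensor products $M_N$ of the generic dynamics factor with von Neumann factors $N$. This construction is due to Hamana \cite{Hamana1982}; we give a concrete version of it in Section~\ref{section: construction}. What we add is a way to recover $N$ from the abstract C*-algebra $M_N$.

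The method is developed in Section~\ref{section: fibres}. A normal positive map into the Dixmier algebra can be evaluated at a generic point, and the resulting state generates a von Neumann algebra, which we call a fibre. We prove that generic states of this kind are automatically absolutely continuous with respect to any faithful normal conditional expectation (Theorem~\ref{thm: abs cont}). It follows that the generic fibres of $M_N$ are tensor products of $N$ with injective algebras, whichever normal map is used (Proposition~\ref{prop: fibres}).

In Section~\ref{section: classification} we classify the algebras $M_N$ for semifinite $N$ (Theorem~\ref{thm: classification}). We then use a $2$-cocycle twist to obtain a small wild factor that has a Cartan subalgebra and no anti-automorphism (Theorem~\ref{thm: opposite}). In Section~\ref{section: Cartan} we show that Cartan subalgebras pass to suitable fibres, and conclude that $M_{L(\F_2)}$ has none (Theorem~\ref{thm: no Cartan}).

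\section{Preliminaries} \label{section: prelim}

In this section we fix terminology and collect the results from the literature that we need. Our references are \cite{SW} for monotone complete C*-algebras and \cite{Takesaki} for von Neumann algebras. All C*-algebras and subalgebras are unital, and all von Neumann algebras have separable predual. We write $\lvert a \rvert^2 \coloneqq a^*a$.

A C*-algebra $M$ is \emph{monotone complete} if each norm-bounded, upward directed set of self-adjoint elements has a supremum. A positive map is \emph{normal} if it preserves these suprema. Isomorphisms are normal, and so are the maps $a \mapsto b^*ab$. A masa (maximal abelian $*$-subalgebra) of $M$ is closed under these suprema, and its spectrum is extremally disconnected. We call $M$ a \emph{factor} if its centre is trivial, and we call it \emph{small} if there is a unital complete isometry from $M$ into $\BB(H)$ for a separable Hilbert space $H$. A small algebra has a faithful state, so the following standard lemma applies to it (see \cite[Chapter~2]{SW}).

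\begin{lemma} \label{lemma: sequences}
Suppose that a C*-algebra $M$ has a faithful state $\psi$, and that every bounded increasing sequence of self-adjoint elements of $M$ has a supremum. Then $M$ is monotone complete, and every positive map on $M$ that preserves the suprema of such sequences is normal.
\end{lemma}

\begin{proof}
Let $\Lambda$ be bounded and upward directed, and let $S$ be the set of suprema of increasing sequences in $\Lambda$. Each countable subset of $S$ has an upper bound in $S$, so $\psi$ attains its maximum over $S$ at some $s$. If $a \in \Lambda$ and $s' \in S$ dominates $a$ and $s$, then $s' = s$ by faithfulness. Hence $s = \sup \Lambda$, and both claims follow.
\end{proof}

Throughout, $X \coloneqq (\Z/2\Z)^\N$ is the Cantor space. A statement holds for \emph{generic} $x \in X$ if it holds outside a meagre set. The \emph{Dixmier algebra} $D$ is the algebra of bounded Borel functions on $X$, modulo generic equality. It is monotone complete and has no normal states \cite{Dixmier}. Suprema of bounded increasing sequences in $D$ are computed pointwise. Any countable family of Borel functions on $X$ becomes continuous on restriction to a suitable dense $G_\delta$ set.

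\begin{definition} \label{def: Cartan}
Let $C$ be a masa in a monotone complete C*-algebra $M$, and let $\NN$ be the linear span of the unitaries in $M$ that normalise $C$. We call $C$ a \emph{Cartan subalgebra} if there is a faithful normal conditional expectation $E_C\colon M \to C$ with the following density property. For all $T \in M$ and $\varepsilon > 0$, and each nonzero projection $r \in C$, there are $S \in \NN$ and a nonzero projection $r' \le r$ in $C$ such that
\[
r' E_C(\lvert T - S \rvert^2) \le \varepsilon.
\]
\end{definition}

We have chosen a weak form of regularity, since this makes Theorem~\ref{thm: no Cartan} stronger. The elements $T$ with the density property form a norm-closed subspace that contains $\NN$ and is closed under bounded monotone limits. So the property holds whenever $M$ is the monotone closure of the C*-algebra generated by $\NN$. It also holds whenever there are normalising unitaries $(v_s)$ satisfying $E_C(v_s^* v_t) = 0$ for $s \ne t$ and the Parseval identity
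\begin{equation} \label{eqn: Parseval}
E_C(T^*T) = \sum_s \lvert E_C(v_s^* T) \rvert^2 \quad \text{for all } T \in M,
\end{equation}
because we can then take $S$ to be a finite partial sum of $\sum_s v_s E_C(v_s^*T)$. In particular, monotone cross products of commutative algebras by free actions have Cartan subalgebras, with or without a twist.

Let $R$ be the hyperfinite II$_1$ factor, and write $N_\infty \coloneqq N \vt \BB(\ell^2)$. Factors $N$ and $N'$ are \emph{stably isomorphic} if $N_\infty \cong N'_\infty$. We use the following three results.
\begin{enumerate}[label=(V\arabic*)]
\item \label{item: injective} (Connes \cite{Connes1976}.) If $P$ is an injective semifinite factor, then $P_\infty$ is isomorphic to $\BB(\ell^2)$ or to $R_\infty$.
\item \label{item: PV} (Popa--Vaes \cite{PV}; see also \cite{Vaes}.) There are a countable group $\Lambda$, a free ergodic probability measure preserving action of $\Lambda$ on a space $Y$, and a $2$-cocycle $\sigma\colon \Lambda \times \Lambda \to \T$, such that the II$_1$ factor $L^\infty(Y) \rtimes_\sigma \Lambda$ has trivial fundamental group and no anti-automorphism.
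\item \label{item: OP} (Ozawa--Popa \cite{OP}.) The II$_1$ factor $R \vt L(\F_2)$ has no Cartan subalgebra.
\end{enumerate}

\section{Wild factors arising from von Neumann factors} \label{section: construction}

In this section we define the algebra $M_N$ and establish its basic properties.

Given a von Neumann algebra $Q$ on a separable Hilbert space, let $\DD(Q)$ be the C*-algebra of bounded weakly Borel functions from $X$ to $Q$, modulo generic equality. Thus $\DD(\C) = D$. We have $F \ge 0$ if and only if $F(x) \ge 0$ for generic $x$, and $\lVert F \rVert \le c$ if and only if $\lVert F(x) \rVert \le c$ for generic $x$.

\begin{lemma} \label{lemma: D(Q)}
The algebra $\DD(Q)$ is small and monotone complete, and suprema of bounded increasing sequences in it are computed pointwise.
\end{lemma}

\begin{proof}
The claim about sequences holds because a countable union of meagre sets is meagre. For each of the countably many nonempty clopen sets $U \subseteq X$, choose a character $\chi_U$ of $D$ with $\chi_U(1_U) = 1$. The formula
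\[
\langle \Theta_U(F)\xi, \eta \rangle \coloneqq \chi_U\big(\langle F(\cdot)\xi, \eta \rangle\big)
\]
defines a unital completely positive map $\Theta_U$. Suppose that $\lVert F \rVert > c$. By separability, there are unit vectors $\xi, \eta$ such that $\lvert \langle F(x)\xi, \eta \rangle \rvert > c$ on a nonmeagre Borel set. This set is comeagre in some $U$, and so $\lVert \Theta_U(F) \rVert \ge c$. The same argument applies to matrices over $\DD(Q)$. Hence $\bigoplus_U \Theta_U$ is a complete isometry, and Lemma~\ref{lemma: sequences} gives monotone completeness.
\end{proof}

Let $G \coloneqq \bigoplus_\N \Z/2\Z$ act on $X$ by translation. The transformation groupoid of this action is the tail equivalence relation. Let $K \coloneqq \ell^2(G)$, and let $\lambda$ be the regular representation of $G$ on $K$. For a factor $N$, we view elements of $N \vt \BB(K)$ as $G \times G$ matrices over $N$.

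\begin{definition}
Let $N$ be a von Neumann factor. We define $M_N$ to be the C*-algebra of all $F \in \DD(N \vt \BB(K))$ satisfying
\[
F(x+g)_{s,t} = F(x)_{s+g,\,t+g} \quad \text{for all } g, s, t \in G \text{ and generic } x \in X.
\]
\end{definition}

Regarding $F(x)_{s,t}$ as the value of a kernel at $(x+s, x+t)$ turns the product of $M_N$ into convolution. The algebra $M_\C$ is the generic dynamics factor.

The algebra $M_N$ contains the constant unitaries $u_g \coloneqq 1 \otimes \lambda_g$. We embed $\DD(N)$ in $M_N$ by sending $f$ to the function $x \mapsto \diag(f(x+s))_{s \in G}$. In particular, we view $D$, $C(X)$, and $N$ as subalgebras of $M_N$. We have $u_g f u_g^* = f(\cdot + g)$.

Fix a separable weakly dense C*-subalgebra $N_0 \subseteq N$ and a faithful normal state $\omega$ on $N$. Define
\[
A_N \coloneqq C^*\big(C(X), \, \{u_g\}_{g \in G}, \, N_0\big) \subseteq M_N, \qquad E_N(F)(x) \coloneqq \omega\big(F(x)_{0,0}\big).
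\]
For each $x \in X$, the values at $x$ of the elements of $C(X)$ generate the diagonal algebra $\ell^\infty(G)$. Hence the values at $x$ of the generators of $A_N$ generate the von Neumann algebra $N \vt \BB(K)$.

\begin{prop} \label{prop: basic}
Let $N$ be a von Neumann factor.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \label{item: wild} The algebra $M_N$ is a small wild factor.
\item \label{item: expectation} The map $E_N\colon M_N \to D$ is a faithful normal conditional expectation.
\item \label{item: op} We have $(M_N)^\op \cong M_{N^\op}$.
\item \label{item: stable} We have $M_{N_\infty} \cong M_N$.
\end{enumerate}
\end{prop}

\begin{proof}
For \ref{item: wild}, note that $M_N$ is closed under pointwise suprema of bounded increasing sequences. So it is small and monotone complete, by Lemmas~\ref{lemma: sequences} and~\ref{lemma: D(Q)}. A central element $F$ commutes with a countable generating set of $A_N$, so $F(x)$ is a scalar for generic $x$. This scalar function is generically $G$-invariant, and hence generically constant by the topological zero--one law. Thus $M_N$ is a factor. The inclusion of $D$ is normal, so $M_N$ has no normal states.

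For \ref{item: expectation}, it is clear that $E_N$ is a conditional expectation, and it is normal by Lemma~\ref{lemma: sequences}. If $F \ge 0$ and $E_N(F) = 0$, then $F(x)_{s,s} = F(x+s)_{0,0} = 0$ for all $s$ and generic $x$, and so $F = 0$.

For \ref{item: op}, matrix transposition is an anti-isomorphism from $N \vt \BB(K)$ to $N^\op \vt \BB(K)$. Applied pointwise, it preserves the defining condition.

For \ref{item: stable}, recall that $M_\C$ is of type III \cite{Takenouchi, SW}. So it contains isometries $v_1, v_2, \dotsc$ whose range projections are orthogonal and have supremum $1$. For generic $x$, the formula $V(x)(\delta_n \otimes \xi) \coloneqq v_n(x)\xi$ defines a unitary from $\ell^2 \otimes K$ to $K$, and $V(x+g) = \lambda_g V(x) (1 \otimes \lambda_g)$. Pointwise conjugation by $1 \otimes V$ is the required isomorphism.
\end{proof}

\begin{remark} \label{remark: weight}
There are faithful normal positive maps in both directions between $M_N$ and $D$. So all of the algebras $M_N$ have the same weight in the sense of \cite{SW2007}, and hence the same spectroid.
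\end{remark}

\section{Generic fibres} \label{section: fibres}

In this section we associate von Neumann algebras to a monotone complete C*-algebra $M$ equipped with a unital normal positive map $\Phi\colon M \to D$.

Let $B \subseteq M$ be a separable C*-subalgebra. Choose a countable dense unital $*$-subalgebra of $B$ over $\Q[i]$, and choose a Borel representative of $\Phi(b)$ for each of its elements $b$. There is a dense $G_\delta$ set $X_0 \subseteq X$ on which these representatives are continuous, and at each point $x$ of which the map $b \mapsto \Phi(b)(x)$ is unital, $\Q[i]$-linear, and contractive. This map extends to a state $\Phi_x$ of $B$. For every $b \in B$, the function $x \mapsto \Phi_x(b)$ is continuous on $X_0$ and represents $\Phi(b)$. Different choices give the same $\Phi_x$ for generic $x$.

\begin{definition}
The \emph{fibre} of $(B,\Phi)$ at $x$ is the von Neumann algebra $\pi_{\Phi_x}(B)''$ generated by the GNS representation of $\Phi_x$.
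\end{definition}

\subsection{Automatic absolute continuity}

We begin with a noncommutative Borel--Cantelli lemma.

\begin{lemma} \label{lemma: BC}
Let $E\colon M \to M$ be a faithful normal positive map on a monotone complete C*-algebra. Suppose that $b_1, b_2, \dotsc \in M$ are contractions with $\lVert E(b_n^* b_n) \rVert \le 4^{-n}$. Then there is an increasing sequence of positive contractions $e_k \in M$ with supremum $1$ such that
\begin{equation} \label{eqn: BC}
b_n^* b_n \le 2k \, 2^{-n} + 2(1 - e_k) \quad \text{for all } n, k \ge 1.
\end{equation}
\end{lemma}

\begin{proof}
Put $s_m \coloneqq \sum_{n=1}^m 2^n b_n^* b_n$, so that $E(s_m) \le 1$. The elements $(1 + s_m/k)^{-1}$ decrease with $m$ and increase with $k$. Define
\[
e_k \coloneqq \inf_m \, (1 + s_m/k)^{-1}.
\]
Since $1 - (1 + s_m/k)^{-1} \le s_m/k$, normality gives $E(1 - e_k) \le 1/k$. By faithfulness, $\sup_k e_k = 1$. Moreover,
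\[
b_n e_k^2 b_n^* \le b_n e_k b_n^* \le b_n \big(1 + 2^n b_n^* b_n / k\big)^{-1} b_n^* \le k \, 2^{-n},
\]
and so $\lVert b_n e_k \rVert^2 \le k \, 2^{-n}$. The inequality $\lvert b_n \rvert^2 \le 2 \lvert b_n e_k \rvert^2 + 2 \lvert b_n (1 - e_k) \rvert^2$ now gives~\eqref{eqn: BC}.
\end{proof}

In the next theorem, no compatibility between $E$ and $\Phi$ is assumed.

\begin{thm} \label{thm: abs cont}
Let $M$ be a monotone complete C*-algebra, let $E\colon M \to M$ be a faithful normal conditional expectation onto a C*-subalgebra, and let $\Phi\colon M \to D$ be a unital normal positive map. Let $B \subseteq M$ be a separable C*-subalgebra with $E(B) \subseteq B$. Then for generic $x$, the state $\Phi_x$ is normal in the GNS representation of the state $\psi_x \coloneqq \Phi_x \circ E$ of $B$. Consequently, the fibre of $(B,\Phi)$ at $x$ is isomorphic to a direct summand of $\pi_{\psi_x}(B)''$.
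\end{thm}

\begin{proof}
Let $X_0$ be as above, and fix $\varepsilon > 0$. Call an open set $U \subseteq X$ \emph{$\varepsilon$-good} if there exists $\delta > 0$ such that
\begin{equation} \label{eqn: good}
x \in U \cap X_0, \quad b \in B, \quad \lVert b \rVert \le 1, \quad \lVert E(b^*b) \rVert \le \delta \quad \implies \quad \Phi_x(b^*b) \le \varepsilon.
\end{equation}

We claim that the union of the $\varepsilon$-good sets is dense. Otherwise, some nonempty open set $V$ has no nonempty $\varepsilon$-good subset. Let $(U_n)$ list the nonempty clopen subsets of $V$, each infinitely often. For each $n$, choose a contraction $b_n \in B$ with $\lVert E(b_n^* b_n) \rVert \le 4^{-n}$ such that $\Phi_x(b_n^* b_n) > \varepsilon$ for some $x \in U_n \cap X_0$. For each $m$, the set
\[
\{ x \in V \cap X_0 : \Phi_x(b_n^* b_n) > \varepsilon \text{ for some } n \ge m \}
\]
is open and dense in $V \cap X_0$. Hence $\limsup_n \Phi_x(b_n^* b_n) \ge \varepsilon$ for generic $x \in V$. On the other hand, applying $\Phi$ to~\eqref{eqn: BC} shows that for generic $x$,
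\[
\limsup_n \Phi_x(b_n^* b_n) \le 2 \inf_k \Phi(1 - e_k)(x) = 0,
\]
because $\Phi$ is normal. This contradiction proves the claim.

Thus a generic point $x \in X_0$ lies in an $\varepsilon$-good set for every $\varepsilon > 0$. Fix such a point, fix $\varepsilon$, and let $\delta$ be as in~\eqref{eqn: good}. Given a contraction $b \in B$, put
\[
h \coloneqq E(b^*b) \quad \text{and} \quad q \coloneqq (1 - h/\delta)_+.
\]
Then $q$ lies in $B$ and in the range of $E$. We have $E(\lvert bq \rvert^2) = qhq \le \delta$ and $\lvert b(1-q) \rvert^2 \le (1-q)^2 \le h/\delta$. By the Cauchy--Schwarz inequality and~\eqref{eqn: good},
\[
\lvert \Phi_x(b) \rvert \le \Phi_x\big(\lvert bq \rvert^2\big)^{1/2} + \Phi_x\big(\lvert b(1-q) \rvert^2\big)^{1/2} \le \varepsilon^{1/2} + \delta^{-1/2} \, \psi_x(b^*b)^{1/2}.
\]
Let $\Omega$ be the cyclic vector of $\pi_{\psi_x}$. By homogeneity,
\[
\lvert \Phi_x(b) \rvert \le \varepsilon^{1/2} \lVert b \rVert + \delta^{-1/2} \lVert \pi_{\psi_x}(b) \Omega \rVert \quad \text{for all } b \in B.
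\]
By the Hahn--Banach theorem, $\Phi_x$ is the sum of a functional of norm at most $\varepsilon^{1/2}$ and a functional of the form $\langle \pi_{\psi_x}(\cdot)\Omega, \eta \rangle$. The $\pi_{\psi_x}$-normal functionals form a norm-closed subspace of $B^*$, and so this subspace contains $\Phi_x$.

Finally, the GNS representation of the normal extension of $\Phi_x$ is a normal $*$-homomorphism from $\pi_{\psi_x}(B)''$ onto the fibre. This gives the last assertion.
\end{proof}

\subsection{The fibres of \texorpdfstring{$M_N$}{MN}}

To compute the fibres of $M_N$, we approximate its elements in two steps.

For $F \in M_N$ and $g \in G$, define $F_g \in \DD(N)$ by $F_g(x) \coloneqq F(x)_{0,g}$. Let $G_n \le G$ be the subgroup supported on the first $n$ coordinates, and put
\[
F^{(n)} \coloneqq \sum_{g \in G_n} F_g u_g.
\]
For generic $x$, the matrix $F^{(n)}(x)$ is the block diagonal part of $F(x)$ with respect to the cosets of $G_n$. So $\lVert F^{(n)} \rVert \le \lVert F \rVert$, and $F^{(n)}(x) \to F(x)$ strongly for generic $x$.

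Next, let $f \in \DD(N)$. The closed ball of radius $\lVert f \rVert$ in $N$ is strongly metrisable. By Kaplansky's density theorem, it has a dense sequence $(a_j)$ lying in $N_0$. Let $f^{[k]}(x)$ be the first of $a_1, \dotsc, a_k$ that is closest to $f(x)$. Then $f^{[k]} = \sum_{j \le k} p_{j,k} a_j$ for some projections $p_{j,k} \in D$. The sequence $(f^{[k]})$ is bounded and converges to $f$ strongly at generic points. The same is true when it is viewed in $M_N$, since $G$ is countable. We fix such a choice for each $f$, and call the $p_{j,k}$ the \emph{projections attached to $f$}.

\begin{definition}
A separable C*-subalgebra $B \subseteq M_N$ is \emph{adapted} if the following conditions hold:
\begin{enumerate}[label=(\roman*)]
\item $A_N \subseteq B$ and $E_N(B) \subseteq B$; and
\item for all $F$ in some countable dense subset of $B$ and all $g \in G$, the algebra $B$ contains $F_g$ and the projections attached to $F_g$.
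\end{enumerate}
\end{definition}

Every countable subset of $M_N$ lies in an adapted subalgebra, as one sees by adjoining the required elements countably many times. The closure of the union of an increasing sequence of adapted subalgebras is adapted.

\begin{prop} \label{prop: fibres}
Let $N$ be a von Neumann factor, and let $B \subseteq M_N$ be adapted.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \label{item: standard fibre} For generic $x$, the fibre of $(B,E_N)$ at $x$ is isomorphic to $N_\infty$.
\item \label{item: any fibre} Let $\Phi\colon M_N \to D$ be any unital normal positive map. For generic $x$, the fibre of $(B,\Phi)$ at $x$ is isomorphic to $P_x \vt N$ for some nonzero injective von Neumann algebra $P_x$.
\end{enumerate}
\end{prop}

\begin{proof}
For \ref{item: standard fibre}, choose representatives for a countable dense $*$-subalgebra of $B$. For generic $x$, evaluation at $x$ extends to a $*$-homomorphism from $B$ to $N \vt \BB(K)$. Its range is weakly dense, because $A_N \subseteq B$. The state $(E_N)_x$ is the composition of this homomorphism with a normal state. The GNS representation of a normal state on a factor is faithful and normal, so the fibre is isomorphic to $N \vt \BB(K)$.

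For \ref{item: any fibre}, put $\psi_x \coloneqq \Phi_x \circ E_N$ and $\pi_x \coloneqq \pi_{\psi_x}$. Suppose that $T \in B$, and that $(T_n)$ is a bounded sequence in $B$ such that $T_n(y) \to T(y)$ strongly for generic $y$. We claim that
\begin{equation} \label{eqn: strong}
\pi_x(T_n) \to \pi_x(T) \text{ strongly, for generic } x.
\end{equation}
Fix $b \in B$, and put $d_n \coloneqq E_N\big(\lvert (T - T_n)b \rvert^2\big) \in D$. Since $\omega$ is normal, $d_n(y) \to 0$ for generic $y$. So the pointwise suprema $\sup_{m \ge n} d_m$ decrease to $0$ in $D$, and hence in $M_N$. Since $\Phi$ is normal, it follows that
\[
\psi_x\big(\lvert (T - T_n)b \rvert^2\big) = \Phi_x(d_n) \to 0
\]
for generic $x$. Letting $b$ range over a countable dense subset of $B$ proves~\eqref{eqn: strong}.

Let $B_1$ be the C*-algebra generated by $B \cap D$ and the unitaries $u_g$. It is a quotient of $(B \cap D) \rtimes G$, so it is nuclear, and it commutes with $N_0$. Put $B_0 \coloneqq C^*(B_1, N_0)$. For $F$ in the countable dense set from the definition of adaptedness, each $(F_g)^{[k]}$ lies in $B_0$. Apply~\eqref{eqn: strong} first to the sequences $(F_g)^{[k]} \to F_g$, and then to the sequences $F^{(n)} \to F$. There are only countably many of these sequences, so
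\[
\pi_x(B)'' = \pi_x(B_0)'' \quad \text{for generic } x.
\]
In particular, the restriction of $\pi_x$ to $B_0$ is the GNS representation of $\psi_x\vert_{B_0}$.

The elements of $B_1$ take values in $1 \otimes \BB(K)$. Therefore $E_N(ca) = \omega(a) E_N(c)$, and hence $\psi_x(ca) = \psi_x(c) \, \omega(a)$, for all $c \in B_1$ and $a \in N_0$. So the GNS representation of $\psi_x\vert_{B_0}$ is the tensor product of those of $\psi_x\vert_{B_1}$ and $\omega\vert_{N_0}$. This gives
\[
\pi_x(B)'' \cong \pi_{\psi_x\vert_{B_1}}(B_1)'' \vt N.
\]
The first tensor factor is injective, because $B_1$ is nuclear. By Theorem~\ref{thm: abs cont}, the fibre of $(B,\Phi)$ at a generic point is a direct summand of this algebra. Since $N$ is a factor, every central projection lies in the first tensor factor, and the result follows.
\end{proof}

\section{A classification theorem and a twisted cross product with no anti-automorphism} \label{section: classification}

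In this section we compare the two parts of Proposition~\ref{prop: fibres} to recover $N$ from $M_N$.

\begin{thm} \label{thm: classification}
Let $N$ and $N'$ be von Neumann factors with separable preduals.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \label{item: general} If $M_N \cong M_{N'}$, then there are injective factors $P$ and $P'$ such that $N_\infty \cong P \vt N'$ and $N'_\infty \cong P' \vt N$.
\item \label{item: semifinite} If $N$ and $N'$ are semifinite, then $M_N \cong M_{N'}$ if and only if $N$ and $N'$ are stably isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
For \ref{item: general}, let $\theta\colon M_N \to M_{N'}$ be an isomorphism. By enlarging alternately on the two sides and taking the closure of the union, we find an adapted subalgebra $B \subseteq M_N$ such that $\theta(B)$ is adapted. The map $\Phi \coloneqq E_N \circ \theta^{-1}\colon M_{N'} \to D$ is unital, normal, and positive. The pairs $(B,E_N)$ and $(\theta(B),\Phi)$ have isomorphic fibres at generic points. So Proposition~\ref{prop: fibres} gives $N_\infty \cong P \vt N'$ for an injective algebra $P$, which must be a factor. The other isomorphism follows by symmetry.

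For \ref{item: semifinite}, stable isomorphism is sufficient by Proposition~\ref{prop: basic}\ref{item: stable}. Conversely, suppose that $M_N \cong M_{N'}$, and take $P$ and $P'$ as in part~\ref{item: general}. They are semifinite, because a tensor product of factors is of type III if one of the factors is. If either of them is of type I, then $N_\infty \cong N'_\infty$. Otherwise, \ref{item: injective} gives $N_\infty \cong R \vt N'_\infty$ and $N'_\infty \cong R \vt N_\infty$. Since $R \vt R \cong R$, we obtain
\[
N'_\infty \cong R \vt N_\infty \cong R \vt R \vt N'_\infty \cong R \vt N'_\infty \cong N_\infty. \qedhere
\]
\end{proof}

Before we apply this theorem, we record how masas of $N$ give masas of $M_N$.

\begin{lemma} \label{lemma: masa}
Let $N$ be a II$_1$ factor, and let $A \subseteq N$ be a masa with trace-preserving conditional expectation $E_A$. Then $C \coloneqq \DD(A)$ is a masa in $M_N$, and the formula $E_C(F)(x) \coloneqq E_A\big(F(x)_{0,0}\big)$ defines a faithful normal conditional expectation onto $C$.
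\end{lemma}

\begin{proof}
If $F$ commutes with $C(X)$, then $F(x)$ is diagonal for generic $x$, and so $F \in \DD(N)$. If $F$ also commutes with a countable generating set of $A$, then $F \in \DD(A)$. The claim about $E_C$ is proved in the same way as Proposition~\ref{prop: basic}\ref{item: expectation}.
\end{proof}

\begin{thm} \label{thm: opposite}
There is a small wild factor that has a Cartan subalgebra and is not isomorphic to its opposite algebra.
\end{thm}

\begin{proof}
Let $N \coloneqq L^\infty(Y) \rtimes_\sigma \Lambda$ be as in \ref{item: PV}. Then $M_N$ is a small wild factor. Suppose that it is isomorphic to its opposite. By Proposition~\ref{prop: basic}\ref{item: op} and Theorem~\ref{thm: classification}, the factors $N$ and $N^\op$ are stably isomorphic. So $N^\op$ is isomorphic to an amplification $N^t$. Taking opposites gives $N \cong (N^\op)^t \cong N^{t^2}$. Since $N$ has trivial fundamental group, $t = 1$. But then $N \cong N^\op$, which contradicts \ref{item: PV}.

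It remains to find a Cartan subalgebra. Apply Lemma~\ref{lemma: masa} to $A \coloneqq L^\infty(Y)$. Let $(w_s)_{s \in \Lambda}$ be the canonical unitaries of $N$, and put $v_{g,s} \coloneqq u_g w_s$. These unitaries normalise $C = \DD(A)$, they are orthogonal with respect to $E_C$, and they satisfy
\[
v_{g,s} \, v_{h,t} = \sigma(s,t) \, v_{g+h,\,st}.
\]
For $T \in M_N$ and generic $x$, the Parseval identity in $N$ gives
\begin{align*}
E_C(T^*T)(x) &= \sum_{g \in G} E_A\big(\lvert T(x)_{g,0} \rvert^2\big) \\
&= \sum_{g \in G} \sum_{s \in \Lambda} \big\lvert E_A\big(w_s^* \, T(x)_{g,0}\big) \big\rvert^2 = \sum_{g \in G} \sum_{s \in \Lambda} \big\lvert E_C(v_{g,s}^* T)(x) \big\rvert^2.
\end{align*}
So~\eqref{eqn: Parseval} holds, and $C$ is a Cartan subalgebra.
\end{proof}

The proof exhibits $M_N$ as a cross product of $C$ by $G \times \Lambda$, twisted by $\sigma$. We now show that the twist cannot be removed, even if we change both the commutative algebra and the group. The argument is the one used for groupoid C*-algebras in \cite{BS}.

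\begin{cor}
The factor in Theorem~\ref{thm: opposite} is not isomorphic to the monotone cross product of a commutative monotone complete C*-algebra by any action of a discrete group.
\end{cor}

\begin{proof}
Such a cross product consists of the bounded matrices over the commutative algebra, indexed by the group, that are covariant for the action \cite{Takenouchi, Hamana1982}. Entrywise complex conjugation is a conjugate-linear $*$-automorphism of this algebra. Composing it with the involution gives an anti-automorphism.
\end{proof}

\section{A wild factor with no Cartan subalgebra} \label{section: Cartan}

In this section we show that allowing twists is still not enough to produce every small wild factor from a free action.

\begin{thm} \label{thm: no Cartan}
Let $N$ be a II$_1$ factor with separable predual. If $M_N$ has a Cartan subalgebra, then so does $R \vt N$. In particular, the small wild factor $M_{L(\F_2)}$ has no Cartan subalgebra, although it has a faithful normal conditional expectation onto a masa.
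\end{thm}

We need two lemmas. The first is familiar for von Neumann algebras, but the usual proof of part~\ref{item: equivariant} uses normal states.

\begin{lemma} \label{lemma: equivariance}
Let $C$ be a Cartan subalgebra of a monotone complete C*-algebra $M$, and let $v \in M$ be a unitary that normalises $C$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \label{item: Frolik} There are projections $p_0, \dotsc, p_3 \in C$ with sum $1$ such that $vp_0 \in C$ and $p_i v p_i = 0$ for $i \in \{1,2,3\}$.
\item \label{item: equivariant} We have $E_C(vTv^*) = v E_C(T) v^*$ for all $T \in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{item: Frolik}, we use Frol\'ik's theorem \cite{Frolik}: the fixed-point set of a homeomorphism of an extremally disconnected compact space is clopen, and its complement is a disjoint union of three clopen sets, each disjoint from its image. Apply this to $\Ad v$ on the spectrum of $C$, and let $p_0$ correspond to the fixed-point set. Then $vp_0$ commutes with $C$, and so it belongs to $C$.

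For \ref{item: equivariant}, note that $E'(T) \coloneqq v^* E_C(vTv^*) v$ defines a normal conditional expectation onto $C$. It suffices to show that $c \coloneqq E'(T)$ vanishes whenever $T$ is a self-adjoint contraction with $E_C(T) = 0$.

For a finite partition $\mathbf{q}$ of $1$ into projections of $C$, write $T_{\mathbf{q}} \coloneqq \sum_{q \in \mathbf{q}} qTq$. This operation is unital and completely positive, and it preserves both $E_C$ and $E'$. By part~\ref{item: Frolik}, for each $S \in \NN$ there is a partition $\mathbf{q}$ with $S_{\mathbf{q}} \in C$, and hence with $S_{\mathbf{q}} = E_C(S)$. Then $T_{\mathbf{q}} = (T-S)_{\mathbf{q}} - E_C\big((T-S)_{\mathbf{q}}\big)$, so the Schwarz inequality gives
\[
E_C(T_{\mathbf{q}}^2) \le E_C\big(\lvert (T-S)_{\mathbf{q}} \rvert^2\big) \le E_C\big(\lvert T-S \rvert^2\big).
\]
Fix $n \ge 1$. By Definition~\ref{def: Cartan} and Zorn's lemma, there are orthogonal projections $r_j \in C$ with supremum $1$, and partitions $\mathbf{q}_j$, such that $r_j E_C(T_{\mathbf{q}_j}^2) \le 4^{-n}$ for all $j$. The elements $r_j$ and $r_j T_{\mathbf{q}_j} r_j$ all commute, so they lie in a masa of $M$. This masa is monotone complete, and so it contains a self-adjoint contraction $b_n$ with $b_n r_j = r_j T_{\mathbf{q}_j} r_j$ for all $j$. Checking under each $r_j$, we see that $E_C(b_n^2) \le 4^{-n}$ and $E'(b_n) = c$. By Lemma~\ref{lemma: BC},
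\[
c^2 \le E'(b_n^2) \le 2k \, 2^{-n} + 2E'(1 - e_k).
\]
Let $n \to \infty$ and then $k \to \infty$. Since $E'$ is normal, $c = 0$.
\end{proof}

\begin{lemma} \label{lemma: Cartan fibres}
Let $N$ be a von Neumann factor, and suppose that $M_N$ has a Cartan subalgebra $C$. Then there are an adapted subalgebra $B \subseteq M_N$ and a unital normal positive map $\Phi\colon M_N \to D$ such that the generic fibres of $(B,\Phi)$ have Cartan subalgebras, in the usual sense for von Neumann algebras.
\end{lemma}

\begin{proof}
For each $T \in M_N$ and $n \ge 1$, Definition~\ref{def: Cartan} gives orthogonal projections $r_j \in C$ with supremum $1$, and elements $S_j \in \NN$, such that $r_j E_C(\lvert T - S_j \rvert^2) \le 1/n$. Only countably many $r_j$ are nonzero, because $M_N$ has a faithful state. For each $k$, we have
\begin{equation} \label{eqn: density}
E_C\Big(\big\lvert T - \sum_{j \le k} S_j r_j \big\rvert^2\Big) \le \frac{1}{n} + \lVert T \rVert^2 \Big(1 - \sum_{j \le k} r_j\Big).
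\end{equation}
By adjoining the required elements countably many times, we find an adapted subalgebra $B$ and a countable group $\Gamma \subseteq B$ of unitaries normalising $C$ such that
\begin{enumerate}[label=(\roman*)]
\item $E_C(B) \subseteq B$;
\item $B$ contains projections as in Lemma~\ref{lemma: equivariance}\ref{item: Frolik} for each $v \in \Gamma$; and
\item for all $T$ in a countable dense subset of $B$ and all $n$, the projections $r_j$ above lie in $B$, and the elements $S_j$ lie in the span of $\Gamma$.
\end{enumerate}
Choose strictly positive numbers $(t_v)_{v \in \Gamma}$ with sum $1$, and define
\[
\Phi(T) \coloneqq \sum_{v \in \Gamma} t_v \, E_N\big(v^* E_C(T) v\big).
\]
This map is unital, normal, and positive, and $\Phi \circ E_C = \Phi$.

Fix a generic point $x$. Write $\varphi \coloneqq \Phi_x$, let $(\pi, H, \Omega)$ be its GNS triple, and put
\[
C_0 \coloneqq B \cap C, \qquad Q \coloneqq \pi(B)'', \qquad A \coloneqq \pi(C_0)''.
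\]
We will show that $A$ is a Cartan subalgebra of $Q$. We have $\varphi \circ E_C = \varphi$ on $B$. The measure $\mu$ that $\varphi$ induces on the spectrum of $C_0$ is a weighted sum of all the $\Gamma$-translates of one measure, so it is quasi-invariant. By~\eqref{eqn: density} and the normality of $\Phi$, the vectors
\begin{equation} \label{eqn: vectors}
\pi(vc)\Omega, \qquad v \in \Gamma, \ c \in C_0,
\end{equation}
span a dense subspace of $H$. Their spectral measures with respect to $C_0$ are absolutely continuous with respect to $\mu$. Hence $A \cong L^\infty(\mu)$, and $\Omega$ is separating for $A$. From now on we omit $\pi$ from the notation, and we also write $\varphi$ for the vector state of $\Omega$ on $Q$.

We first construct the expectation. Let $e$ be the projection onto $\overline{C_0 \Omega}$. Then $ebe = E_C(b)e$ for all $b \in B$, and the map $a \mapsto ae$ is injective on $A$. So the formula $eTe = \mathcal{E}(T)e$ defines a normal $\varphi$-preserving conditional expectation $\mathcal{E}\colon Q \to A$. By Lemma~\ref{lemma: equivariance}\ref{item: equivariant} and normality, $\mathcal{E}$ commutes with $\Ad v$ for each $v \in \Gamma$. If $\mathcal{E}(T^*T) = 0$, then $\mathcal{E}(c^*v^*T^*Tvc) = 0$ for all $v \in \Gamma$ and $c \in C_0$, and so $T$ annihilates the vectors~\eqref{eqn: vectors}. Thus $\mathcal{E}$ is faithful, and hence so is $\varphi$ on $Q$.

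Next we show that $A$ is a masa. Suppose that $T \in A' \cap Q$ and $\mathcal{E}(T) = 0$. For $v \in \Gamma$, with $p_0, \dotsc, p_3$ as in Lemma~\ref{lemma: equivariance}\ref{item: Frolik}, we have
\[
\mathcal{E}(Tv) = \mathcal{E}(Tvp_0) + \sum_{i=1}^3 \mathcal{E}(p_i T v p_i) = \mathcal{E}(T) \, vp_0 + \sum_{i=1}^3 \mathcal{E}(T p_i v p_i) = 0.
\]
So $T^*\Omega$ is orthogonal to the vectors~\eqref{eqn: vectors}, and hence $T = 0$. Therefore $A' \cap Q = A$.

Finally, we show that $L \coloneqq (A \cup \Gamma)''$ is all of $Q$. Since $\varphi = \mu \circ \mathcal{E}$, the modular group $\sigma^\varphi$ fixes $A$ pointwise. For $v \in \Gamma$, we have $\varphi \circ \Ad v = (\mu \circ \Ad v) \circ \mathcal{E}$. So the Connes cocycle
\[
v^* \sigma_t^\varphi(v) = [D(\varphi \circ \Ad v) : D\varphi]_t
\]
lies in $A$. Hence $L$ is $\sigma^\varphi$-invariant. By Takesaki's theorem \cite[Theorem~IX.4.2]{Takesaki}, there is a $\varphi$-preserving conditional expectation from $Q$ onto $L$. Since $L\Omega$ is dense in $H$, this expectation is the identity, and $L = Q$.
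\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: no Cartan}]
Suppose that $M_N$ has a Cartan subalgebra. By Lemma~\ref{lemma: Cartan fibres} and Proposition~\ref{prop: fibres}\ref{item: any fibre}, there is a nonzero injective von Neumann algebra $P$ such that $P \vt N$ has a Cartan subalgebra. By \cite{FM}, the algebra $P \vt N$ is the twisted von Neumann algebra of a nonsingular countable equivalence relation. Its continuous core is the twisted algebra of the Maharam extension of this relation, so the core also has a Cartan subalgebra. Since $N$ is tracial, the core is $\widetilde{P} \vt N$, where the core $\widetilde{P}$ of $P$ is injective and semifinite.

The central decomposition of $\widetilde{P} \vt N$ corresponds to the ergodic decomposition of the Maharam extension. So there is an injective semifinite factor $P_0$ such that $P_0 \vt N$ has a Cartan subalgebra. Tensoring with $R_\infty$ and using \ref{item: injective}, we see that $(R \vt N)_\infty$ has a Cartan subalgebra. The trace of a semifinite factor is semifinite on any Cartan subalgebra. Cutting down by a nonzero finite projection in this subalgebra gives a Cartan subalgebra of $(R \vt N)^t \cong R^t \vt N \cong R \vt N$, for some $t > 0$.

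The statement about $M_{L(\F_2)}$ now follows from \ref{item: OP} and Lemma~\ref{lemma: masa}.
\end{proof}

\begin{remark}
For factors of type III, Theorem~\ref{thm: classification} recovers $N$ only up to injective tensor factors. We do not know whether $M_N$ determines $N$ in that case.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGP}
A.~Buss, L.F. Garcia, and T.~Pacheco, \emph{$B(H)$ is not a twisted groupoid C*-algebra}, preprint, 2026, arXiv:2603.21946.

\bibitem{BS}
A.~Buss and A.~Sims, \emph{Opposite algebras of groupoid C*-algebras}, Israel J. Math. \textbf{244} (2021), 759--774.

\bibitem{Connes1975a}
A.~Connes, \emph{A factor not anti-isomorphic to itself}, Ann. of Math. (2) \textbf{101} (1975), 536--554.

\bibitem{Connes1975b}
A.~Connes, \emph{Sur la classification des facteurs de type II}, C. R. Acad. Sci. Paris S\'er. A \textbf{281} (1975), 13--15.

\bibitem{Connes1976}
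A.~Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem{Dixmier}
J.~Dixmier, \emph{Sur certains espaces consid\'er\'es par M.H. Stone}, Summa Brasil. Math. \textbf{2} (1951), 151--182.

\bibitem{Dyer}
J.A. Dyer, \emph{Concerning AW*-algebras}, Notices Amer. Math. Soc. \textbf{17} (1970), 788.

\bibitem{FM}
J.~Feldman and C.C. Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras. II}, Trans. Amer. Math. Soc. \textbf{234} (1977), 325--359.

\bibitem{Frolik}
Z.~Frol\'ik, \emph{Fixed points of maps of extremally disconnected spaces and complete Boolean algebras}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{16} (1968), 269--275.

\bibitem{Hamana1982}
M.~Hamana, \emph{Tensor products for monotone complete C*-algebras. I, II}, Japan. J. Math. (N.S.) \textbf{8} (1982), 259--283 and 285--295.

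\bibitem{Hamana2001}
M.~Hamana, \emph{Infinite, $\sigma$-finite, non-W*, AW*-factors}, Internat. J. Math. \textbf{12} (2001), 81--95.

\bibitem{OP}
N.~Ozawa and S.~Popa, \emph{On a class of II$_1$ factors with at most one Cartan subalgebra}, Ann. of Math. (2) \textbf{172} (2010), 713--749.

\bibitem{PV}
S.~Popa and S.~Vaes, \emph{Strong rigidity of generalized Bernoulli actions and computations of their symmetry groups}, Adv. Math. \textbf{217} (2008), 833--872.

\bibitem{SW2007}
K.~Sait\^o and J.D.M. Wright, \emph{On classifying monotone complete algebras of operators}, Ric. Mat. \textbf{56} (2007), 321--355.

\bibitem{SW}
K.~Sait\^o and J.D.M. Wright, \emph{Monotone Complete C*-algebras and Generic Dynamics}, Springer Monographs in Mathematics, Springer, London, 2015.

\bibitem{SWW}
D.~Sullivan, B.~Weiss, and J.D.M. Wright, \emph{Generic dynamics and monotone complete C*-algebras}, Trans. Amer. Math. Soc. \textbf{295} (1986), 795--809.

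\bibitem{Takenouchi}
O.~Takenouchi, \emph{A non-W*, AW*-factor}, C*-algebras and Applications to Physics, Lecture Notes in Math., vol. 650, Springer, Berlin, 1978, pp.~135--139.

\bibitem{Takesaki}
M.~Takesaki, \emph{Theory of Operator Algebras I--III}, Encyclopaedia of Mathematical Sciences, vols. 124, 125, and 127, Springer, Berlin, 2002--2003.

\bibitem{Vaes}
S.~Vaes, \emph{Explicit computations of all finite index bimodules for a family of II$_1$ factors}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), 743--788.

\bibitem{Voiculescu}
D.~Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory. III. The absence of Cartan subalgebras}, Geom. Funct. Anal. \textbf{6} (1996), 172--199.

\end{thebibliography}

\end{document}
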